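\documentclass[a4paper,11pt,reqno]{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Centralizers and principal ideals in Engel Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centralizer of a generator of a free $n$-Engel Lie algebra of
characteristic $0$ or $p>n$ will be shown to be nilpotent of class at
most $n$, whatever the rank. It will also be shown that Zelmanov's
conjecture on principal ideals implies the nilpotency of all $n$-Engel
Lie algebras of characteristic $p>4n+2$. The conjecture itself is not
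settled.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra is $n$-Engel if $(\ad x)^n=0$ for each of its elements
$x$. By a theorem of Kostrikin \cite{Kos}, such an algebra is locally
nilpotent if the characteristic is $0$ or a prime $p>n$. Zelmanov
\cite{Zel} proved that it is nilpotent in characteristic $0$, and hence
also when $p$ is large enough in terms of $n$ (see \cite{Tra} and
\cite{VL25}). The class grows at least exponentially with $n$
\cite{AR}.

The condition $p>n$ is not enough for nilpotency: Razmyslov \cite{Raz}
constructed a nonsolvable $(p-2)$-Engel Lie algebra in every
characteristic $p\geq 5$. This leaves two problems. The first is to find
the least $n=\nu(p)$ for which there is a nonnilpotent $n$-Engel Lie
algebra of characteristic $p$. The second is to find which parts of an
$n$-Engel Lie algebra stay nilpotent, with class independent of the
number of generators, in the whole range $p>n$.

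On the second problem, Zelmanov conjectured that in this range the ideal
generated by one element is nilpotent of bounded class (see
\cite[\S 1.6]{DT}). This is known for small $n$; Vaughan-Lee \cite{VL24}
has proved it for $n=5$.

This paper falls short of solving either problem. It contains two
partial results, which do not seem to have appeared before.

The first result concerns the centralizer of a free generator, instead
of the ideal that it generates. In the whole range $p>n$, this
centralizer turns out to be nilpotent of class at most $n$. The same
holds, with $n=p-1$, in the Lie algebra of a free Burnside group of
exponent $p$. These subalgebras are large: in finite rank they account
for at least $1/n$ of the dimension. The argument is close to Jacobson's
lemma on commutators \cite{Jac}, and to the differentiation at a generic
point by which Duflo and Vergne \cite{DV} proved that generic coadjoint
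stabilizers are abelian.

The second result links the two problems. The least Engel degree for
which a principal ideal can fail to be nilpotent lies between $\nu(p)$
and $4\nu(p)+2$. So Zelmanov's conjecture would give a linear bound on
the characteristic in his nilpotency theorem, of the same order as in
Razmyslov's example. The proof uses a Grassmann envelope, a familiar
source of examples in varieties of algebras \cite{She}.

\smallskip

\emph{In what follows, $n$ is a positive integer and $k$ is a field of
characteristic $p$. Any lower bound imposed on $p$ is understood to
allow characteristic $0$ too.}

\smallskip

Section 2 deals with the filtration attached to a nilpotent operator.
This is applied to centralizers in Section 3. Principal ideals are
treated in Section 4, which is independent of the other two.

\bigskip

\section{Nilpotent operators}

Let $V$ be a vector space over $k$, of any dimension, and let
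$\delta\in\End_k(V)$ satisfy $\delta^n=0$. Then $V$ is a direct sum of
Jordan blocks $V(r)$, $0\leq r\leq n-1$, where $V(r)$ has a basis
$w,\delta w,\ldots,\delta^rw$ and $\delta^{r+1}w=0$. Fix such a
decomposition, give the vector $\delta^aw$ of $V(r)$ the \emph{weight}
$2a-r$, and let $W_i$ be the span of all the basis vectors of weight at
least $i$. Up to the indexing, this is the monodromy filtration of
\cite[\S 1.6]{Del}. It satisfies
\begin{equation}\label{eq:W}
W_{1-n}=V,\qquad W_n=0,\qquad \delta W_i\subseteq W_{i+2}.
\end{equation}
In a block $V(t)$, the kernel of $\delta^{m+1}$ is spanned by vectors of
weight at least $\max(-t,t-2m)$, and this number is at least $-m$. Hence
\begin{equation}\label{eq:ker}
\ker\delta^{m+1}\subseteq W_{-m}\qquad\text{for any $m\geq 0$.}
\end{equation}

The next Lemma is the analogue of \eqref{eq:ker} for the operator
$\ad\delta:T\mapsto \delta T-T\delta$ on $\End_k(V)$.

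\begin{lemma}\label{le:weights}
Let $T\in\End_k(V)$ satisfy $(\ad\delta)^{m+1}(T)=0$. Assume that either
\begin{enumerate}
\item[\textup{(i)}] $m=1$ and $p>n$, or
\item[\textup{(ii)}] $m\geq 0$ is arbitrary and $p\geq 2n-1$.
\end{enumerate}
Then $TW_i\subseteq W_{i-m}$ for any $i$.
\end{lemma}
\begin{proof}
In case (i), the operator $S=T\delta-\delta T$ commutes with $\delta$,
so
\begin{equation}\label{eq:comm}
T\delta^a=\delta^aT+a\,\delta^{a-1}S\qquad\text{for any $a\geq 1$.}
\end{equation}
Let $w$ be the generator of one of the blocks $V(r)$. Equation
\eqref{eq:comm} with $a=r+2$ gives $\delta^{r+2}Tw=0$, so
$Tw\in W_{-r-1}$ by \eqref{eq:ker}. With $a=r+1$ it gives
\[
\delta^r\bigl(\delta Tw+(r+1)Sw\bigr)=0.
\]
The vector in parentheses is thus $0$ if $r=0$, and it lies in $W_{1-r}$
by \eqref{eq:ker} otherwise. Since $\delta Tw\in W_{1-r}$, and
$r+1\leq n$ is invertible in $k$, it follows that $Sw\in W_{1-r}$. Now
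\eqref{eq:comm} and \eqref{eq:W} show that $T\delta^aw\in W_{2a-r-1}$
for any $a\geq 0$, as required.

In case (ii), the inclusions of the blocks and the projections onto them
commute with $\delta$. So it is enough to deal with a single component
$T\in\Hom_k\bigl(V(r),V(s)\bigr)$. This space is graded by the
difference of weights, and $\ad\delta$ has degree $2$ on it. In positive
characteristic one has $r+s\leq 2n-2<p$. The Clebsch--Gordan formula for
$SL_2$ is therefore valid, and it decomposes this space, with its
grading and the operator $\ad\delta$, as
\[
V(r+s)\oplus V(r+s-2)\oplus\cdots\oplus V(\lvert r-s\rvert).
\]
By \eqref{eq:ker}, applied to $\ad\delta$, all the homogeneous
components of $T$ have degree at least $-m$.
\end{proof}

\bigskip

\section{Centralizers}

Let $L$ be a Lie algebra over $k$, let $x\in L$, and assume that
$\delta=\ad x$ satisfies $\delta^n=0$. Let $(W_i)$ be the filtration of
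$L$ attached to $\delta$. The centralizer $C_L(x)=\ker\delta$ is
contained in $W_0$, by \eqref{eq:ker}.

An element $y\in L$ will be called a \emph{direction at $x$} if
$y=\partial(x)$ for some derivation $\partial$ of $L$. The directions at
$x$ form a subspace. For $y=\partial(x)$ one has
\begin{equation}\label{eq:direction}
\ad y=\partial\delta-\delta\partial=-(\ad\delta)(\partial).
\end{equation}

\begin{proposition}\label{pr:gain}
With the notation above:
\begin{enumerate}
\item[\textup{(i)}] If $p>n$ and every element of $C=C_L(x)$ is a
direction at $x$, then $[C,W_j]\subseteq W_{j+1}$ for any $j$. In
particular, $C$ is nilpotent of class at most $n$, and any product of
$2n-1$ operators in $\ad C$ is zero on $L$.
\item[\textup{(ii)}] If $p\geq 2n-1$ and every element of $L$ is a
direction at $x$, then $[W_i,W_j]\subseteq W_{i+j+1}$ for any $i,j$. In
particular, $W_0$ is a nilpotent subalgebra of class at most $n$.
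\end{enumerate}
\end{proposition}
\begin{proof}
Let $y=\partial(x)$ satisfy $\delta^{r+1}y=0$. Since
$(\ad\delta)(\ad z)=\ad(\delta z)$ for any $z\in L$, equation
\eqref{eq:direction} gives
\begin{equation}\label{eq:iterate}
\ad(\delta^ay)=-(\ad\delta)^{a+1}(\partial)\qquad\text{for any
$a\geq 0$.}
\end{equation}
Thus $(\ad\delta)^{r+2}(\partial)=0$. Lemma \ref{le:weights} applies,
with $m=r+1$, if $r=0$ and $p>n$, and for any $r$ if $p\geq 2n-1$. It
gives $\partial W_j\subseteq W_{j-r-1}$, and then \eqref{eq:iterate} and
\eqref{eq:W} yield
\[
[\delta^ay,W_j]\subseteq W_{j+2(a+1)-r-1}=W_{(2a-r)+j+1}.
\]
With $a=r=0$ this is the inclusion in (i). Letting $y$ run over the
generators of the Jordan blocks, it is the inclusion in (ii).

In both cases, a left-normed product of $n+1$ elements of the subalgebra
in question lies in $W_n=0$. In (i), a product of $2n-1$ operators in
$\ad C$ takes $L=W_{1-n}$ into $W_n=0$.
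\end{proof}

\begin{theorem}\label{th:centralizer}
\null\quad\null
\begin{enumerate}
\item[\textup{(i)}] Let $p>n$, and let $x$ be a free generator of a free
$n$-Engel Lie algebra $L$ over $k$, of any rank. Then $C_L(x)$ is
nilpotent of class at most $n$. If moreover $p\geq 2n-1$, then
$[W_i,W_j]\subseteq W_{i+j+1}$ for any $i,j$.
\item[\textup{(ii)}] Let $p$ be an odd prime, let $G$ be a free Burnside
group of exponent $p$, of any rank, and let
$L=\bigoplus_{i\geq 1}\gamma_i(G)/\gamma_{i+1}(G)$ be its Lie algebra
over $\mathbb F_p$. If $x\in L$ is the class of a free generator of $G$,
then $C_L(x)$ is nilpotent of class at most $p-1$.
\item[\textup{(iii)}] Let $k$ be infinite, with $p>n$, and let $L$ be a
finite dimensional $n$-Engel Lie algebra over $k$. Then any centralizer
$C_L(x_0)$ of the least possible dimension is nilpotent of class at most
$n$.
\end{enumerate}
\end{theorem}
\begin{proof}
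For $p>n$, the $n$-Engel identity is equivalent to its full
linearization. It is therefore preserved on tensoring with a commutative
associative $k$-algebra.

For (i), let $y\in L$. As $L\otimes k[\epsilon]/(\epsilon^2)$ is
$n$-Engel, there is a homomorphism from $L$ to it which takes $x$ to
$x+\epsilon y$ and fixes the other free generators. It has the form
$z\mapsto z+\epsilon\,\partial(z)$, where $\partial$ is a derivation of
$L$ with $\partial(x)=y$. Hence Proposition \ref{pr:gain} applies.

For (ii), recall that $L$ is $(p-1)$-Engel \cite[Chapter 2]{VL93}. The
centralizer of $x$ is a graded subalgebra, so it is enough to show that
each homogeneous element $y$ of it, of degree $d$ say, is a direction at
$x$.

Let $d=1$. Since $p$ is odd, the brackets of pairs of generators are
linearly independent in degree $2$, so $y$ is a multiple of $x$. And $x$
is fixed by the derivation that multiplies each homogeneous element by
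its degree.

Let $d\geq 2$, let $g$ be the generator with class $x$, and let
$h\in\gamma_d(G)$ represent $y$. The endomorphism $\varphi$ of $G$ that
takes $g$ to $gh$ and fixes the other generators induces the identity on
$G/\gamma_d(G)$. By the usual commutator calculus,
$u^{-1}\varphi(u)\in\gamma_{i+d-1}(G)$ for any $u\in\gamma_i(G)$, and
the maps $u\mapsto u^{-1}\varphi(u)$ induce a derivation of $L$ of
degree $d-1$. This derivation takes $x$ to $y$.

For (iii), let $b_1,\ldots,b_d$ be a basis of $L$, let
$K=k(t_1,\ldots,t_d)$, and consider the element
$x=\sum_i b_i\otimes t_i$ of $L_K=L\otimes K$. Regard $L_K$ as a Lie
algebra over $k$. For any $y=\sum_ib_i\otimes f_i$, the map
$1\otimes\sum_if_i\,\partial/\partial t_i$ is a derivation of $L_K$ that
takes $x$ to $y$. So $C_{L_K}(x)$ has class at most $n$.

Let $\mathcal O\subseteq K$ be the local ring of the point $x_0$. Since
$k$ is infinite and $\ad x_0$ has maximal rank, this rank equals the
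rank of $\ad x$ over $K$. A minor of that size is then invertible in
$\mathcal O$. By Cramer's rule, the kernel of $\ad x$ in
$L\otimes\mathcal O$ maps onto $C_L(x_0)$ under evaluation at $x_0$.
Thus $C_L(x_0)$ is a quotient of a subalgebra of $C_{L_K}(x)$.
\end{proof}

\begin{remark}
In finite rank, the algebras in (i) and (ii) are finite dimensional by
Kostrikin's theorem. Counting Jordan blocks gives
$\dim C_L(x)\geq\frac1n\dim L$ (with $n=p-1$ in (ii)) and
$\dim W_0\geq\frac12\dim L$. On the other hand, for $p\geq 5$ and
$n=p-2$ or $p-1$, the derived length of the algebra in (i) tends to
infinity with the rank \cite{Raz}.
\end{remark}

\begin{remark}
Both the class $n$ and the condition $p>n$ are best possible in
Proposition \ref{pr:gain}(i). Let $S=S_1\oplus\cdots\oplus S_n$ be a
graded Lie algebra of class $n$, let $x=d/dt$, and put
\[
L=kx\oplus\bigoplus_{j=1}^n S_j\otimes\{f\in k[t]:\deg f<j\}.
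\]
Then $(\ad x)^n=0$, and $C_L(x)=kx\oplus S$ if $p>n$. Bracketing with
$-s\otimes t$, for $s\in S$, preserves $L$ and takes $x$ to $s$, while
bracketing with $-t\,d/dt$ preserves $L$ and fixes $x$. So every element
of $C_L(x)$ is a direction at $x$, and $C_L(x)$ has class $n$.

If $n=p$, the same derivations act on
$kx\oplus\bigl(S\otimes k[t]/(t^p)\bigr)$ for an arbitrary Lie algebra
$S$. Here $(\ad x)^p=0$, and the centralizer of $x$ is again
$kx\oplus S$. It is not claimed that the bounds in Theorem
\ref{th:centralizer} are attained.
\end{remark}

\bigskip

\section{Principal ideals}

In this section any $n$-Engel Lie algebra will be placed, after an
extension of scalars, inside a principal ideal of a $(4n+2)$-Engel Lie
algebra.

Let $\Gamma=\Gamma\subo\oplus\Gamma\subuno$ be the unital Grassmann
algebra on generators $\eta_1,\eta_2,\ldots$, and let
$\Lambda\supseteq\Gamma$ be the Grassmann algebra on these and two more
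generators $\xi_1,\xi_2$. Let $\partial_1,\partial_2$ be the odd
superderivations of $\Lambda$ with $\partial_i(\Gamma)=0$,
$\partial_i(\xi_i)=1$ and $\partial_i(\xi_j)=0$ for $j\ne i$. Denote by
$D$ the space of the operators
\begin{equation}\label{eq:u}
u=\alpha\partial_1+(\beta+\gamma\xi_1)\partial_2,\qquad
\alpha,\beta\in\Gamma\subuno,\quad\gamma\in\Gamma\subo.
\end{equation}
These are ordinary derivations of $\Lambda$, which preserve its grading
and annihilate $\Gamma$. Evaluation on $\xi_1$ and $\xi_2$ shows that
\begin{equation}\label{eq:bracket}
[u,u']=(\gamma'\alpha-\gamma\alpha')\partial_2,
\end{equation}
with the obvious notation. So $D$ is a Lie algebra, and $[D,[D,D]]=0$.

For a Lie algebra $S$, the algebra $D$ acts by derivations on
$I=S\otimes\Lambda\subo$ through the second factor. Form the semidirect
sum
\[
\widetilde S=I\oplus D.
\]

\begin{theorem}\label{th:ideal}
Let $p>n$ and let $S$ be an $n$-Engel Lie algebra over $k$. Then:
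\begin{enumerate}
\item[\textup{(i)}] $\widetilde S$ is $(4n+2)$-Engel.
\item[\textup{(ii)}] Every multilinear identity of the ideal $J$ of
$\widetilde S$ generated by the element $x=\xi_1\partial_2$ holds in
$S$. In particular, if $J$ is nilpotent of class at most $c$, then so is
$S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $z=a+u$, with $a\in I$ and $u$ as in \eqref{eq:u}, and write
$\theta=\beta+\gamma\xi_1$. The restriction of $\ad z$ to $I$ is
$A+P+Q$, where
\[
A=\ad a,\qquad P=1\otimes\alpha\partial_1,\qquad
Q=1\otimes\theta\partial_2.
\]
As $I$ is $n$-Engel, $A^n=0$ on $I$.

The three operators make sense on $S\otimes\Lambda$, where $A$ is
$\Lambda$-linear because $\Lambda\subo$ is central. The derivations
$\alpha\partial_1$ and $\theta\partial_2$ annihilate $\alpha$, so left
multiplication by $\alpha$ commutes with $A$, $P$ and $Q$. Hence, for
any word $M$ in these operators,
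\[
PMP=PM\alpha\partial_1=\alpha PM\partial_1
=\alpha^2\partial_1M\partial_1=0.
\]
Likewise $\partial_2(\theta)=0$, so left multiplication by $\theta$
commutes with $A$ and $Q$, and $\theta^2=0$ gives
\[
QA^iQ=0\qquad\text{for any $i\geq 0$.}
\]

Therefore, a word in $A$, $P$ and $Q$ that is nonzero on $I$ contains
$P$ at most once, and any two occurrences of $Q$ in it are separated by
$P$. It has at most three letters other than $A$, and these cut it into
at most four powers of $A$. Its length is then at most
$3+4(n-1)=4n-1$. This shows that $(\ad z)^{4n}(I)=0$. Since
$\widetilde S/I\cong D$ has class $2$, one has
$(\ad z)^2(\widetilde S)\subseteq I$, and (i) follows.

By \eqref{eq:bracket}, $J$ contains
$[\eta_i\partial_1,x]=\eta_i\partial_2$. Hence it contains
\[
[\eta_i\partial_2,\,s\otimes\xi_2\eta_j]=s\otimes\eta_i\eta_j
\]
for any $s\in S$ and any $i,j$. If $f$ is a multilinear Lie polynomial
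of degree $m$ and $s_1,\ldots,s_m\in S$, then
\[
f(s_1\otimes\eta_1\eta_2,\ldots,s_m\otimes\eta_{2m-1}\eta_{2m})
=f(s_1,\ldots,s_m)\otimes\eta_1\eta_2\cdots\eta_{2m},
\]
which proves (ii).
\end{proof}

For a prime $p\geq 5$, let $\nu(p)$ be as in the Introduction, and let
$\phi(p)$ be the least $m$ such that some $m$-Engel Lie algebra of
characteristic $p$ has a nonnilpotent principal ideal. Zelmanov's
conjecture implies that $\phi(p)\geq p$.

\begin{corollary}
For any prime $p\geq 5$,
\[
\nu(p)\leq\phi(p)\leq 4\nu(p)+2.
\]
In particular, if Zelmanov's conjecture holds in characteristic $p$,
then every $n$-Engel Lie algebra of characteristic $p$ with $p>4n+2$ is
nilpotent, and
\[
\frac{p-2}{4}\leq\nu(p)\leq p-2.
\]
\end{corollary}
\begin{proof}
The inequality $\nu(p)\leq\phi(p)$ is clear. By \cite{Raz},
$\nu(p)\leq p-2$. So Theorem \ref{th:ideal} applies to a nonnilpotent
$\nu(p)$-Engel Lie algebra $S$ of characteristic $p$, and gives
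$\phi(p)\leq 4\nu(p)+2$. The remaining assertions follow from
$\phi(p)\geq p$.
\end{proof}

\begin{remark}
Read in the other direction, the Corollary says that a single
nonnilpotent $n$-Engel Lie algebra of characteristic $p>4n+2$ would
disprove the conjecture. Razmyslov's algebra is not enough for this.
Theorem \ref{th:ideal} turns it into a Lie algebra with a nonsolvable
principal ideal, but the bound obtained for the Engel degree is $4p-6$.
\end{remark}

\end{document}
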